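\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\GB}{\mathcal{R}_{\rm GB}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}
\newcommand{\result}[1]{\begin{center}\fbox{\parbox{13cm}{\bf #1}}\end{center}}

\begin{document}
\title{How Do Spherical Black Holes Grow Hair Beyond the Decoupling Limit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In scalar Gauss-Bonnet gravity, a star with no scalar charge is expected to collapse to a black hole with scalar hair. This expectation rests on a theorem for a test scalar field and on numerical solutions of the full equations. In this paper, we prove it with backreaction included exactly. For any smooth coupling function and sufficiently small coupling, all spherically symmetric data close to Schwarzschild data evolve for all time in a region that extends from inside the event horizon to null infinity. The equations remain hyperbolic, and the solution converges to a static black hole whose hair is regular and fixed by its mass. We also bound from below the energy radiated as the hair grows. The result applies to any stellar collapse that depends smoothly on the coupling for a finite time. We verify this property for a family of Oppenheimer-Snyder stars with a smoothed surface, and so obtain solutions of the full theory in which a hairy black hole forms from regular data with zero scalar charge.
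\end{abstract}
\maketitle

\section{Introduction}

Scalar Gauss-Bonnet (sGB) gravity is one of the simplest extensions of general relativity (GR) in which black holes (BHs) carry scalar hair~\cite{Kanti,SZ}. In its shift-symmetric version, stars have no scalar charge~\cite{YSY}, so the charge has to be acquired during collapse. Three questions follow:
\begin{itemize}
\item[(i)] Does the exterior of the newly formed BH exist, with hyperbolic equations, for all time?
\item[(ii)] Does it converge to the static solution with regular hair?
\item[(iii)] How much scalar radiation must be emitted on the way?
\end{itemize}

Hegade, Most, Noronha, Witek and Yunes~\cite{I} answered question (ii) in the decoupling limit, where the scalar obeys a linear equation on a GR background. They used the Kay-Wald theorem and Price's law to prove that the field settles to the regular (``Type 1'') solution, as had been seen numerically in Ref.~\cite{Benkel}. They also suggested that a burst of scalar radiation is unavoidable, and they left backreaction and nonlinear coupling functions open. Later work on hair growth has addressed rotation~\cite{II}, binaries~\cite{Capuano} and massive scalars~\cite{Ghadiri}.

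Less is known rigorously in the full theory. Kov\'acs and Reall proved local well-posedness at weak coupling~\cite{KR}. Stability has been examined at the linear level~\cite{MTT} and at leading order in the coupling~\cite{Okounkova}. The closest work to ours is that of Ripley and Pretorius~\cite{RP}, who found numerical evidence that the hairy BH is nonlinearly stable in spherical symmetry at small coupling. Nonlinear stellar collapse has also been simulated~\cite{Kuan,EP}. At large coupling, hyperbolicity can fail outside the horizon~\cite{RP,HRY}, so some restriction on the coupling is needed. To our knowledge, no proof of a positive answer to (i) or (ii) has appeared for nonzero coupling. We begin with these two questions.

\result{We prove that, at small coupling, spherically symmetric data near Schwarzschild data have a global, hyperbolic exterior in the full theory, and that this exterior converges to a Type 1 BH.}

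\noindent No expansion in the coupling is made. The scalar equation is now fully nonlinear, its characteristics are not light rays, and the final mass is unknown. Neither the nonlinear Price law of GR~\cite{DR05} nor the results on quasilinear waves on a prescribed BH~\cite{LT,DHRT} therefore apply. Our proof has two parts. We first bound all derivatives of the field by its amplitude, much as in the damping estimates of shock stability theory~\cite{MZ}. We then show that the derivative of the field along the Kodama vector~\cite{Kodama} is integrable in time, which bounds the amplitude without prior knowledge of the end state. We use the red-shift~\cite{DR09} and the $r^p$ method~\cite{DRrp} of Dafermos and Rodnianski, with weights $p>2$ as in Ref.~\cite{AAG}.

The rate of convergence then answers question (iii).

\result{We prove that when the hair grows from zero, an energy at least of the order of the squared coupling is radiated within a time that does not depend on the coupling.}

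\noindent These results reduce the problem of stellar collapse to a statement about a finite time interval. For general matter that statement is a hypothesis. We prove it for a smoothed version of the Oppenheimer-Snyder (OS) model~\cite{OS}.

\result{We construct smooth solutions of the full theory in which a ball of dust with no scalar charge collapses to a BH with scalar hair.}

Section~\ref{sec:eq} gives the field equations and the static solutions. Section~\ref{sec:main} proves the main theorem and its corollaries. Section~\ref{sec:OS} treats OS collapse, and Sec.~\ref{sec:end} concludes. Local existence is proved in Appendix~\ref{app}. We use the signature $(-,+,+,+)$ and $G=c=1$, and we choose the unit of length so that the reference Schwarzschild BH has mass $1/2$.

\section{Black Hole Solutions in Scalar Gauss-Bonnet Theory}\label{sec:eq}

\subsection{Action and Field Equations}

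For a fixed smooth function $f$, we consider the action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2(\nabla\phi)^2+F\,\GB\big]+S_{\rm matter},\qquad F=\alpha f(\phi).
\end{equation}
The sGB action of Ref.~\cite{I} corresponds to $f=\phi=\sqrt{4\pi}\,\Phi$ and $\alpha=8\sqrt\pi\,\epsilon$.

Write $g=\gamma_{ab}dx^adx^b+r^2d\Omega^2$. From now on, $\nabla$, $\Box$ and the scalar curvature $R_\gamma$ refer to the two-dimensional metric $\gamma$. We write $w_a=\nabla_aw$ and $w_{ab}=\nabla_a\nabla_bw$ for a function $w$, and $\tilde X_{ab}=\gamma_{ab}X^c{}_c-X_{ab}$ for a symmetric tensor. Define
\begin{equation}
x=1/r,\qquad Z=r^ar_a=1-2mx,\qquad A=r-4F^ar_a,\qquad B=2(1-Z).
\end{equation}
Then $r^2\GB=2BR_\gamma+8\tilde r^{ab}r_{ab}$, and the reduced Lagrangian is $r^2R_\gamma+2+2Z-2r^2\phi^a\phi_a+Fr^2\GB$. Varying $\gamma$, $r$ and $\phi$ gives
\begin{align}
A\tilde r_{ab}+B\tilde F_{ab}-\tfrac12(1-Z)\gamma_{ab}-r^2\big(\phi_a\phi_b-\tfrac12\gamma_{ab}\phi^c\phi_c\big)-\sigma u_au_b&=0,\label{E1}\\
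AR_\gamma-2\Box r-2r\phi^a\phi_a+8\tilde r^{ab}F_{ab}&=0,\label{E2}\\
4\nabla^a(r^2\phi_a)+\alpha f'(\phi)\big(2BR_\gamma+8\tilde r^{ab}r_{ab}\big)&=0.\label{E3}
\end{align}
We have included dust of density $\varrho=\sigma/(4\pi r^2)$, which obeys $\nabla^a(\sigma u_au_b)=0$. It is absent except in Lemma~\ref{lem:local} and Sec.~\ref{sec:OS}.

When $A>0$, Eqs.~\eqref{E1} and~\eqref{E2} determine $r_{ab}$ and $R_\gamma$ algebraically. Substituting them into Eq.~\eqref{E3} and dividing by $4r^2$ gives the \emph{reduced scalar equation}. Let $\cG^{ab}$ be its derivative with respect to $\phi_{ab}$. This effective metric determines the characteristics (cf.~Ref.~\cite{HRY}), and it equals $\gamma^{ab}$ when $\alpha=0$.

\begin{lemma}\label{lem:local}
Consider smooth data that satisfy the constraints on a compact spacelike curve, orthogonal to the dust if there is any. Suppose that $r>0$, $A>0$ and $|\cG^{ab}-\gamma^{ab}|<1/4$ in the adapted orthonormal frame. Then, in Gaussian coordinates, Eqs.~\eqref{E1}--\eqref{E3} are equivalent to a first-order quasilinear system that is smoothly diagonalizable with real speeds. Its characteristics are the normal geodesics and the null curves of $\cG^{ab}$.
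\end{lemma}

The proof is in Appendix~\ref{app}. We use the following standard facts about such systems~\cite{CH,Majda}. A smooth solution exists and is unique in the domain of determinacy, for a time controlled by the $C^1$ norm of the data. Moreover, if a smooth solution exists on a compact lens-shaped region with spacelike boundaries, then an $O(\alpha)$ change of the data and coefficients gives a solution on the same region, which differs by $O(\alpha)$ in every $C^j$ norm.

\subsection{Null Frame and Weighted Variables}

Let $n$ and $l$ be the future ingoing and outgoing null vectors, normalized by $nr=-1$ and $\gamma(l,n)=-2$. Then $lr=Z$. Set
\begin{equation}
a=-r_{nn},\qquad b=-r_{ll},\qquad k=-r_{ln}=\Box r .
\end{equation}
Differentiating $nr=-1$ gives $\nabla_cn=r_{cn}\,n$ and $\nabla_cl=-r_{cn}\,l$. Hence
\begin{equation}\label{frame}
[n,l]=al+kn,\qquad \dv n=-a,\qquad \dv l=k,\qquad nZ=Za-k,\qquad lZ=Zk-b .
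\end{equation}
The Kodama vector $T=\frac12(l+Zn)$ satisfies $Tr=0$, $2TZ=Z^2a-b$ and
\begin{equation}\label{comm}
[T,n]=-aT,\qquad [T,l]=ZaT-(TZ)n,\qquad Z[T,l]=bT+(TZ)l .
\end{equation}

With $L=rl$, we introduce
\begin{equation}
\psi=r\phi,\qquad p_1=r^2\,l\psi,\qquad p_{j+1}=Lp_j,\qquad q_j=n^j\psi,\qquad z_j=(\psi,p_1,q_1,\dots,p_j,q_j),
\end{equation}
and we write $|z_j|$ for the largest absolute value of an entry. Fix $r_0\in[9/10,1)$ and put $x_0=1/r_0$. The symbol $\cS_j$ denotes any smooth function of $(x,m,\alpha,z_j)$ defined near the compact set
\begin{equation}
\mathfrak B=\{0\le x\le x_0,\ m=\tfrac12,\ \alpha=0,\ z_j=0\}.
\end{equation}
Such a function is \emph{quadratic} if it vanishes to second order on $\mathfrak B$.

Put $\hat a=ra$, $\hat b=r^3b$, $\hat k=r^2k$ and $h=r^3\psi_{ln}$. We have $\phi_l=x^2\xi$ and $\phi_n=x\zeta$, where $\xi=xp_1-Z\psi$ and $\zeta=q_1+x\psi$. In addition,
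\begin{equation}
\phi_{ab}=x(\psi_{ab}-r_a\phi_b-r_b\phi_a-\phi r_{ab}),\qquad
\psi_{ll}=x^3(p_2-2Zp_1-x\hat kp_1),\qquad \psi_{nn}=q_2+x\hat aq_1 .
\end{equation}
Thus each of $r^3F_{ll}$, $r^2F_{ln}$ and $rF_{nn}$ is $\alpha$ times a smooth function of $(x,m,z_2,\hat a,\hat b,\hat k,h)$ that vanishes when $z_2=0$ and $h=0$. With $\hat A=xA=1+2\alpha f'x^2(Z\zeta-x\xi)$, the field equations read
\begin{gather}
\hat A\hat a=\zeta^2+4mxF_{nn},\qquad \hat A\hat b=\xi^2+4mrF_{ll},\qquad \hat A\hat k=2m+4mF_{ln},\label{comp}\\
\hat A\,r^3R_\gamma=2\hat k-2\xi\zeta+4\hat kF_{ln}-2(x\hat bF_{nn}+r\hat aF_{ll}),\label{compR}\\
h=-\hat k\psi+\alpha f'x^2\big(2m\,r^3R_\gamma+\hat k^2-\hat a\hat b\big).
\end{gather}
By the implicit function theorem, their solution on the branch connected to GR is
\begin{equation}\label{weights}
\hat a=\zeta^2+\alpha x^2\cS_2,\qquad \hat b=\xi^2+\alpha x^2\cS_2,\qquad \hat k=2m+\alpha x^2\cS_2,\qquad h=-2m\psi+\alpha x^2\cS_2 .
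\end{equation}
Here $\hat a$, $\hat b$ and $r^2(\hat k-2m)$ are quadratic. We take data on this branch, and by continuity small solutions stay on it. From Eq.~\eqref{frame} and $\psi_{ln}=nl\psi-a\,l\psi=ln\psi+k\,n\psi$, we obtain
\begin{gather}
lm=\tfrac12x^2\hat b-\tfrac12Zx(\hat k-2m),\qquad nm=-\tfrac12Z\hat a+\tfrac12x(\hat k-2m),\label{mass}\\
np_1=x\cP_1,\quad \cP_1=(\hat a-2)p_1+h,\qquad\quad Lq_1=x\cQ_1,\quad \cQ_1=-\hat kq_1+xh .\label{first}
\end{gather}

We next choose slices that cross the horizon and end at null infinity. Fix a constant $\omega\ge1$ and let $W=Z+\omega x^2$, so that $W\ge1/2$ near $\mathfrak B$. The slices $\Sigma_t$ are the integral curves of the spacelike vector $(l-\omega x^2n)/W$, labeled so that $Tt=1$ at $r=r_0$. In the coordinates $(t,r)$,
\begin{equation}\label{coords}
\partial_r=\frac{l-\omega x^2n}{W},\qquad T=\frac1N\partial_t,\qquad n=\frac2WT-\partial_r,\qquad l=\frac{2\omega x^2}WT+Z\partial_r .
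\end{equation}
The metric is $\gamma=-Z\Theta^2+2\Theta\,dr$ with $\Theta=N\,dt+2\,dr/W$, and its area element is $N\,dt\,dr$. Computing $[\partial_r,T]$ gives
\begin{equation}\label{lapse}
\partial_r\log N=\big[b+(W^2-Z^2)a\big]/W^2,\qquad N(t,r_0)=1 .
\end{equation}
The right-hand side is $x^3$ times a quadratic function.

The constraints on $\Sigma_0$ are
\begin{gather}
rW\partial_rp_1=p_2-\omega x^2\cP_1,\qquad r^2W\partial_rq_1=\cQ_1-\omega q_2,\\
W\partial_r\psi=x^2(p_1-\omega q_1),\qquad W\partial_rm=lm-\omega x^2\,nm .\label{radial}
\end{gather}
The small functions $p_1(r)$ and $q_1(r)$ are therefore free. The first line determines $p_2$ and $q_2$, and the second line is a pair of ordinary differential equations (ODEs) for $\psi$ and $m$.

\subsection{Static Solutions}

Static hairy BHs are well known from numerical and perturbative work~\cite{Kanti,SZ}. We need a precise local uniqueness statement. We take $\phi\to0$ at infinity and define
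\begin{equation}
w=r^2\partial_r\phi,\qquad \dot w=Z\,dw/dx,\qquad M=\lim_{r\to\infty}m,\qquad \mu=\lim_{r\to\infty}r\phi .
\end{equation}
The number $\mu$ is the scalar charge, or monopole hair.

\begin{proposition}\label{prop:static}
Let $\alpha$ and $M-1/2$ be sufficiently small.
\begin{enumerate}
\item There is exactly one static solution of mass $M$ on $r\ge r_0$ with $\phi\in C^2$ and with $|2m-1|+|\phi|+|w|+|\dot w|$ uniformly small. It is smooth, $Z$ has a single zero, which is simple, and
\begin{equation}\label{charge}
\mu=\mu_{\rm BH}(M,\alpha)=\frac{\alpha f'(0)}{2M}+O(\alpha^2).
\end{equation}
\item For fixed $r_1>1$ and every small $\mu$, there is a static solution on $r\ge r_1$ with mass $M$ and charge $\mu$. It is smooth in $(x,M,\mu,\alpha)$ up to $x=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
On static functions $n=-\partial_r$ and $l=Z\partial_r$. With primes on $F$ denoting $\partial_r$, we have $b=Z^2a$, $F_{ll}=Z^2F_{nn}$, $F_{nn}=F''-aF'$ and $F_{ln}=-ZF''-kF'$. Equation~\eqref{comp} becomes
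\begin{equation}\label{static0}
Da=x^2w^2+BF'',\qquad Dk=1-Z-BZF'',\qquad D=r+2(1-3Z)F' .
\end{equation}
Both $r^2F'$ and $r^3ZF''$ are $\alpha$ times smooth functions of $(x,m,\phi,w,\dot w)$. The quantities $a$ and $F''$ enter $nm$, $R_\gamma$ and $\GB$ only through $Za$ and $ZF''$. The scalar equation is $\dot w=\hat kw+\frac14\alpha f'r^4\GB$, and for small $\alpha$ it can be solved for $\dot w$. We obtain
\begin{equation}\label{ode}
\frac{d\phi}{dx}=-w,\qquad \frac{dm}{dx}=-\tfrac12Zw^2+\alpha H_1,\qquad Z\frac{dw}{dx}=2mw+\alpha H_2 .
\end{equation}
The $H_i$ are smooth in $(x,m,\phi,w,\alpha)$, and $H_2=12m^2x^2f'(\phi)$ when $\alpha=w=0$. Conversely, a smooth solution of Eq.~\eqref{ode} defines $a$ by Eq.~\eqref{static0} and $N$ by $\partial_r\log N=a$. It then solves all the field equations, by the last paragraph of Appendix~\ref{app}. The system is regular where $Z>0$, which proves part 2.

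For part 1, introduce a parameter $s$ by $dx/ds=-Z$, so that Eq.~\eqref{ode} becomes a smooth autonomous system. Its equilibria, $Z=0=2mw+\alpha H_2$, form a surface parametrized by the values $(x_h,\phi_h)$ of $(x,\phi)$. The two eigenvalues transverse to this surface are close to $1$ and $-1$.

A small solution with $w\in C^1$ crosses $Z=0$ once, transversally, and it approaches an equilibrium exponentially as $s\to-\infty$. It is therefore the one-dimensional strong unstable manifold of that equilibrium. These manifolds are smooth graphs over $x$ and depend smoothly on $(x_h,\phi_h,\alpha)$~\cite{Fenichel}. For $\alpha=0$ they are $w=0$, $\phi=\phi_h$, $m=1/(2x_h)$, so for small $\alpha$ they extend over $[0,x_0]$. The map $(x_h,\phi_h)\mapsto(m,\phi)|_{x=0}$ is a local diffeomorphism at $\alpha=0$. The implicit function theorem now gives existence and uniqueness.

To first order in $\alpha$, $d(Zw)/dx=12\alpha M^2f'(0)x^2$, and $Zw$ vanishes at $x=1/(2M)$. Since $\mu=-w(0)$, this gives Eq.~\eqref{charge}.
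\end{proof}

The solution in part 1 is the Type 1 BH of Ref.~\cite{I}. Its horizon is nondegenerate and its hair is secondary. If $f'(0)=0$ it is the Schwarzschild solution, by uniqueness.

\section{Nonlinear Behaviour of Scalar Hair}\label{sec:main}

\subsection{The BH end state}

\begin{theorem}\label{thm:main}
Fix $f$, $r_0$, $\omega$ and an integer $K\ge3$. There are constants $\delta_0,C>0$ with the following property. Consider smooth data on $\Sigma_0=\{r\ge r_0\}$ that satisfy the constraints, with
\begin{equation}
\delta:=|\alpha|+\sup_{\Sigma_0}\big(|2m-1|+|z_K|\big)\le\delta_0 ,
\end{equation}
where transverse derivatives are computed from the field equations. Then:
\begin{enumerate}
\item Equations~\eqref{E1}--\eqref{E3} have a unique smooth solution on $\cD=\{t\ge0,\ r\ge r_0\}$. They remain hyperbolic, and $|2m-1|+|z_K|+|N-1|\le C\delta$ on $\cD$.
\item As $t\to\infty$, the functions $m$, $N$ and $z_{K-1}$ converge, uniformly on bounded intervals of $r$, to those of the Type 1 BH of some mass $M_\infty=1/2+O(\delta)$. If $\phi_\infty$ is the scalar field of this BH, then
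\begin{equation}\label{rate}
\sup_{r\ge r_0}\,r\,|\phi(t,r)-\phi_\infty(r)|\le C\delta\,(1+t)^{-1/3}.
\end{equation}
\item The boundary $x=0$ is a future-complete null infinity $\mathcal I^+$. The past of $\mathcal I^+$ in $\cD$ is bounded by an event horizon, whose radius is $1+O(\delta)$ and converges to the horizon radius of the final BH.
\end{enumerate}
\end{theorem}

We prove the theorem after three lemmas. We first work on the compact regions
\begin{equation}
\cD_*=\{0\le t\le t_*,\ r_0\le r\le R_*-2\omega t\},\qquad R_*-2\omega t_*\ge3 .
\end{equation}
We suppose that a smooth solution exists on $\cD_*$, and that
\begin{equation}
\Delta:=|\alpha|+\sup_{\cD_*}\big(|2m-1|+|z_K|\big)
\end{equation}
is below a small fixed threshold. All constants, including those in $O(\cdot)$ and $\lesssim$, depend only on $f,r_0,\omega,K$. In particular, they do not depend on $t_*$ or $R_*$. Equations~\eqref{mass}, \eqref{lapse} and~\eqref{radial} give
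\begin{equation}\label{radialbounds}
|\partial_r\psi|\lesssim x^2|z_1|,\qquad |\partial_rm|\lesssim\Delta^2x^2,\qquad |\partial_r\log N|\lesssim\Delta^2x^3 .
\end{equation}

\subsection{Transport equations}

\begin{lemma}\label{lem:transport}
For $1\le j\le K$ we have $np_j=x\cP_j$ and $Lq_j=x\cQ_j$, where $\cP_j$ and $\cQ_j$ are of class $\cS_{j+1}$ and have the following properties.
\begin{itemize}
\item[(a)] Their derivatives with respect to $p_{j+1}$ and $q_{j+1}$ have the form $\alpha x^2\cS_2$. For $j\ge2$ they are thus affine in these two variables, which need not be small.
\item[(b)] Up to quadratic terms, $\cP_j+(j+1)p_j$ is a linear combination of $\alpha,\psi,p_1,\dots,p_{j-1}$, and $\cQ_j+jq_j$ is a linear combination of $\alpha,\psi,q_1,\dots,q_{j-1}$. The coefficients are smooth functions of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $j=1$ follows from Eqs.~\eqref{weights} and~\eqref{first}. Since $[n,L]=x[(\hat a-1)L+\hat kn]$, $nx=x^2$ and $Lx=-xZ$, we have
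\begin{equation}\label{rec}
\cP_{j+1}=L\cP_j+(x\hat k-Z)\cP_j+(\hat a-1)p_{j+1},\qquad
\cQ_{j+1}=n\cQ_j+x(2-\hat a)\cQ_j-\hat kq_{j+1}.
\end{equation}
Expand $L\cP_j$ and $n\cQ_j$ by the chain rule. With Eq.~\eqref{mass} and the induction hypothesis, this gives
\begin{equation}
\cP_{j+1}=\frac{\partial\cP_j}{\partial p_{j+1}}p_{j+2}+x\frac{\partial\cP_j}{\partial q_{j+1}}\cQ_{j+1}+\cS_{j+1},\qquad
\cQ_{j+1}=\frac{\partial\cQ_j}{\partial q_{j+1}}q_{j+2}+x\frac{\partial\cQ_j}{\partial p_{j+1}}\cP_{j+1}+\cS_{j+1},
\end{equation}
where the last terms vanish on $\mathfrak B$. This is a linear system for $(\cP_{j+1},\cQ_{j+1})$ whose matrix is close to the identity. Solving it proves (a) and shows that both functions vanish on $\mathfrak B$. Hence $L$ and $n$ map quadratic functions of class $\cS_{j+1}$ to quadratic functions. Up to quadratic terms, Eq.~\eqref{rec} is $\cP_{j+1}=L\cP_j+(2x-1)\cP_j-p_{j+1}$ and $\cQ_{j+1}=n\cQ_j+2x\cQ_j-q_{j+1}$. Since $L\psi=xp_1$ and $n\psi=q_1$, (b) follows.
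\end{proof}

We will twice meet a system of the form
\begin{equation}\label{system}
np=x(c_{11}Lp+c_{12}\,nq+G_1),\qquad Lq=x(c_{21}Lp+c_{22}\,nq+G_2),\qquad c_{ij}=\alpha x^2\cS_2 .
\end{equation}
To diagonalize it, let $\lambda$ be the small root of $\lambda=x^2(c_{11}+\lambda c_{21})(c_{12}+\lambda c_{22})$. Put $s_1=-x(c_{11}+\lambda c_{21})$ and $\theta_1=-x(c_{12}+\lambda c_{22})$, so that $\lambda=s_1\theta_1$. Add $\lambda$ times the second equation to the first, and repeat the construction with the two equations interchanged. The result is
\begin{equation}\label{diag}
\begin{aligned}
\bar n(p+\theta_1q)&=x(G_1+s_1\theta_1G_2)+q\,\bar n\theta_1, &\qquad \bar n&=n+s_1L,\\
\bar L(q+\theta_2p)&=x(G_2+s_2\theta_2G_1)+p\,\bar L\theta_2, &\bar L&=L+s_2n .
\end{aligned}
\end{equation}
The $s_i$ and $\theta_i$ have the form $\alpha x^3\cS_2$. Because $K\ge3$, they and their first $n$ and $L$ derivatives are $O(\Delta x^3)$.

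Put $\bar l=x\bar L$. By Eq.~\eqref{coords}, $\bar nt$ is comparable to $1$ and $\bar lt$ is comparable to $x^2$. At $r=r_0$, both vectors decrease $r$, because $Z<0$ there. For $r\ge3$, both increase $r+2\omega t$, because $Z>1/2$ and $NW<3\omega$. Thus $\bar n$ and $\bar l$ point out of $\cD_*$ on both lateral boundaries, and their integral curves, followed to the past, end on $\Sigma_0$. The same holds for $n$ and $l$.

\begin{lemma}\label{lem:damping}
There is a constant $C_1$ such that $\sup_{\cD_*}|z_K|\le C_1\big(\delta+\sup_{\cD_*}|\psi|+\Delta^2\big)$.
\end{lemma}

\begin{proof}
Suppose that $dw/ds=x(-cw+G)$ along a curve, with $c\ge1$. Then $|w|$ never exceeds the larger of its initial value and $\sup|G|$. For $j<K$, apply this to $p_j$ along $n$ and to $q_j$ along $L$. Lemma~\ref{lem:transport}(b) gives
\begin{equation}\label{step}
\sup(|p_j|+|q_j|)\lesssim\delta+\sup|z_{j-1}|+\Delta^2,\qquad z_0=\psi .
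\end{equation}
For $j=K$, Lemma~\ref{lem:transport}(a) shows that $(p_K,q_K)$ solves a system~\eqref{system}. Its sources $G_1,G_2$ are of class $\cS_K$ and have the same linear parts as $\cP_K,\cQ_K$. By Eq.~\eqref{diag}, $\bar p=p_K+\theta_1q_K$ and $\bar q=q_K+\theta_2p_K$ obey
\begin{equation}
\bar n\bar p=x\big[-(K+1)\bar p+O(\delta+|z_{K-1}|+\Delta^2)\big],\qquad
\bar L\bar q=x\big[-K\bar q+O(\delta+|z_{K-1}|+\Delta^2)\big].
\end{equation}
They differ from $p_K$ and $q_K$ by $O(\Delta^2)$, so Eq.~\eqref{step} also holds for $j=K$. Induction on $j$ completes the proof.
\end{proof}

\subsection{Decay of the time derivative}

It remains to bound $\psi$ and $m$, neither of which decays. We do so through their time derivatives. Define
\begin{equation}
\chi=T\psi,\qquad P=T(l\psi),\qquad Q=T(n\psi),\qquad \cE=|P|+x|\chi|+x|Q|,
\end{equation}
together with the energies
\begin{equation}
E_j(t)=\int_{\Sigma_t\cap\cD_*}\big(r^jP^2+x^2\chi^2+x^2Q^2\big)\,dr,\qquad j=0,1,2,3 .
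\end{equation}

\begin{lemma}\label{lem:decay}
We have $|Tm|\lesssim\Delta r\cE$, $\chi^2\lesssim rE_0$, and
\begin{equation}\label{decay}
\int_0^{t_*}(1+t)^2E_0(t)\,dt\lesssim\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the mass.} Let $\nu=Zn-l=-2\nabla r$. This vector is orthogonal to $T$, and the connection coefficients give $\nabla_\nu T=(nZ)T-(TZ)n$. Contracting Eq.~\eqref{E1} with $T^a\nu^b$ therefore yields
\begin{equation}
(A-BF_n)\,TZ=r^2(T\phi)(\nu\phi)+B\big[\nu(TF)-(nZ)\,TF\big].
\end{equation}
Here $TZ=-2x\,Tm$, $TF=\alpha f'x\chi$ and $r^2(T\phi)(\nu\phi)=\chi(Z\zeta-x\xi)$. It follows that $|Tm|\lesssim\Delta(|\chi|+x^2|n\chi|+x^2|l\chi|)$. By Eq.~\eqref{comm},
\begin{equation}
n\chi=Q+a\chi,\qquad l\chi=P-2xq_1\,Tm-Za\chi .
\end{equation}
After absorbing the small multiple of $Tm$, we find
\begin{equation}\label{Tm}
|Tm|\lesssim\Delta r\cE,\qquad n\chi=Q+O(\Delta\cE),\qquad l\chi=P+O(\Delta\cE).
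\end{equation}
In particular $|\partial_r\chi|\lesssim\cE$. Since $\int_{r_0}^3\chi^2dr\lesssim E_0$, the Cauchy-Schwarz inequality gives $\chi^2\lesssim rE_0$.

\emph{Step 2: a homogeneous system.} We apply $T$ to Eq.~\eqref{first} and write $\dot p=Tp_1=r^2P$. For $[T,l]$ we use the second formula in Eq.~\eqref{comm} when $r\le2$, and the third when $r\ge2$. For $w=p_1$ or $w=q_1$, this gives
\begin{equation}
\big|r[T,l]w\big|\lesssim\Delta x^2|Tw|+\Delta x|Tm| .
\end{equation}
We also have $Tp_2=L\dot p+r[T,l]p_1$ and $Tq_2=nQ-aQ$. By Eq.~\eqref{weights},
\begin{equation}
\cP_1=(\zeta^2-2)p_1-2m\psi+\alpha x^2\cS_2,\qquad \cQ_1=-2m(q_1+x\psi)+\alpha x^2\cS_2 .
\end{equation}
Since $Tx=0$, the pair $(\dot p,Q)$ solves a system~\eqref{system} with
\begin{equation}
G_1=-2\dot p-\chi+O(\Delta)\big(|\dot p|+r\cE\big),\qquad G_2=-Q-x\chi+O(\Delta r\cE).
\end{equation}
We diagonalize it and set $\bar P=x^2(\dot p+\theta_1Q)$ and $\bar Q=Q+\theta_2\dot p$. Then $\bar P=P+O(\Delta x^5)Q$ and $\bar Q=Q+O(\Delta x)P$, so using the barred variables changes $\cE$ and $E_j$ only by bounded factors. Equations~\eqref{frame}, \eqref{diag} and~\eqref{Tm} give
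\begin{equation}\label{linear}
\begin{aligned}
\bar n\bar P&=-x^3\chi+O(\Delta)\big(x|\bar P|+x^2\cE\big), &\qquad \bar l\bar Q&=-x^2\bar Q-x^3\chi+O(\Delta x\cE),\\
\bar n\chi&=\bar Q+O(\Delta\cE), & \bar l\chi&=\bar P+O(\Delta\cE),\\
\bar nx&=x^2+O(\Delta x^2), & \bar lx&=-x^2(1-x)+O(\Delta x^2),\\
\dv\bar n&=O(\Delta x), & \dv\bar l&=x^2+O(\Delta x^2).
\end{aligned}
\end{equation}

\emph{Step 3: a coercive current.} Put $U=\bar P-x(1-x)\chi$ and $V=\bar Q+x\chi$, and define
\begin{align}
J_0&=(2-x^3)\,U^2\,\bar n+(2-2x+x^3)\,V^2\,\bar l,\\
J_1&=\big[2r\bar P^2+x^3(6-5x)\chi^2\big]\bar n+x\big(\chi^2+\bar Q^2\big)\bar l .
\end{align}
All the coefficients are positive for $0<x\le10/9$.

We first compute the divergences with the error terms in Eq.~\eqref{linear} omitted. In that case $\bar nU=-x(1-x)V$ and $\bar lV=xU-x^2V$. With $X=x\chi$ and $Y=x\bar Q$, we find
\begin{align}
-\dv J_0&=x^4\big[3U^2-2(2-x)UV+(3-2x)V^2\big],\label{B0}\\
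-\dv J_1&=2\bar P^2-2(1-2x)\bar PX+(1-2x-18x^2+20x^3)X^2-12x(1-x)XY+Y^2 .\label{B1}
\end{align}
Both are quadratic forms in $(\bar P,X,Y)$ with coefficients polynomial in $x$. The bracket in Eq.~\eqref{B0} is positive definite in $(U,V)$, because its determinant $5-2x-x^2$ is positive. The form~\eqref{B0} is therefore nonnegative, and it vanishes only if $x=0$ or $U=V=0$. In these two cases the form~\eqref{B1} is positive on nonzero vectors:
\begin{itemize}
\item If $x=0$, it equals $2\bar P^2-2\bar PX+X^2+Y^2$.
\item If $U=V=0$, then $\bar P=(1-x)X$ and $Y=-xX$, and it equals $(1-7x^2+8x^3)X^2\ge\frac{89}{432}X^2$.
\end{itemize}
The product of $[0,x_0]$ with the unit sphere in $(\bar P,X,Y)$ is compact. Hence there is a constant $\Lambda$ such that $J=\Lambda J_0+J_1$ satisfies $-\dv J\gtrsim\cE^2$.

We now restore the error terms. Write $J=\mathfrak a\,\bar n+\mathfrak b\,\bar l$, where $\mathfrak a=\mathfrak a(x,\chi,\bar P)$ and $\mathfrak b=\mathfrak b(x,\chi,\bar Q)$. The explicit formulas give
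\begin{equation}
\begin{aligned}
|\partial_{\bar P}\mathfrak a|&\lesssim r\cE, &\quad |\partial_\chi\mathfrak a|&\lesssim\cE, &\quad \mathfrak a+x|\partial_x\mathfrak a|&\lesssim r\cE^2,\\
|\partial_{\bar Q}\mathfrak b|&\lesssim r\cE, & |\partial_\chi\mathfrak b|&\lesssim\cE, & \mathfrak b+|\partial_x\mathfrak b|&\lesssim r^2\cE^2 .
\end{aligned}
\end{equation}
Each error in Eq.~\eqref{linear} thus contributes $O(\Delta\cE^2)$ to $\dv J$. For small $\Delta$, the bound $-\dv J\gtrsim\cE^2$ survives.

The flux density of $J$ through $\Sigma_t$ is comparable to $\mathfrak a+x^2\mathfrak b$. Now $U^2+\bar P^2+x^3\chi^2\gtrsim x^2\chi^2$ and $V^2+\chi^2\gtrsim\bar Q^2$, so the flux is comparable to $E_1$.

\emph{Step 4: the hierarchy.} For $j=2,3$, Eq.~\eqref{linear} and the Cauchy-Schwarz inequality give
\begin{equation}
-\dv\big(r^j\bar P^2\bar n\big)=\big(j+O(\Delta)\big)r^{j-1}\bar P^2+O\big(r^{j-2}|\bar P|\,\cE\big)\ge r^{j-1}\bar P^2-C\cE^2 .
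\end{equation}
Adding a large multiple of $J$ gives a current whose flux is comparable to $E_j$ and whose divergence controls the integrand of $E_{j-1}$. All these currents are nonnegative combinations of $\bar n$ and $\bar l$, so their outward fluxes through the lateral boundaries are nonnegative. The divergence theorem yields
\begin{equation}
\int_t^{t_*}E_{j-1}(t')\,dt'\lesssim E_j(t),\qquad j=1,2,3 .
\end{equation}
Integrating these inequalities in $t$, we obtain
\begin{equation}
\int_0^{t_*}t^2E_0\,dt\lesssim\int_0^{t_*}tE_1\,dt\lesssim\int_0^{t_*}E_2\,dt\lesssim E_3(0),\qquad \int_0^{t_*}E_0\,dt\lesssim E_3(0).
\end{equation}
Finally, $2\chi=x^2p_1+Zq_1$, $2Q=x^2\cQ_1+Zq_2$ and $2P=x^3(p_2+Z\cP_1)$. Hence $E_3(0)\lesssim\delta^2$, which proves Eq.~\eqref{decay}.
\end{proof}

\subsection{Global existence and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{A priori bound.} Equation~\eqref{decay} implies
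\begin{equation}\label{L1}
\int_t^{t_*}E_0^{1/2}\,dt'\lesssim\delta\,(1+t)^{-1/2}.
\end{equation}
Integrating $\partial_t\psi=N\chi$ at fixed $r$ then gives $|\psi|\lesssim\delta\sqrt r$. With Eq.~\eqref{radialbounds}, we obtain for every $r_2\ge3$
\begin{equation}
\sup|\psi|\le C\delta\sqrt{r_2}+Cr_2^{-1}\sup|z_K| .
\end{equation}
We fix $r_2\ge2CC_1$ and apply Lemma~\ref{lem:damping}. This gives $\sup|z_K|\lesssim\delta+\Delta^2$.

By Lemma~\ref{lem:decay} and Eq.~\eqref{L1}, the average of $m$ over $2\le r\le3$ changes by $O(\Delta\delta)$ during the evolution. With Eq.~\eqref{radialbounds}, this gives $|2m-1|\lesssim\delta+\Delta^2$. We have shown that
\begin{equation}\label{boot}
\Delta\le C_2(\delta+\Delta^2).
\end{equation}
For small $\delta_0$, continuity in $t_*$ implies $\Delta\le2C_2\delta$ for as long as the solution exists.

\emph{Continuation.} In the null frame $(L,xn)$, the components of $r_{ab}$ and $F_{ab}$ are bounded. Since $B=O(x)$ and $1/A=O(x)$, Eqs.~\eqref{E1}--\eqref{E3} give $\cG^{ab}-\gamma^{ab}=O(\alpha^2x^4)$ in this frame. The unit normal to $\Sigma_t$ is $(L+\omega xn)/(2\sqrt\omega)$, so Lemma~\ref{lem:local} applies on every slice. The same estimate shows that both lateral boundaries are strictly spacelike for $\cG^{ab}$. At the outer one, we use that the components of $d(r+2\omega t)$ in this frame are comparable to $r$ and $x$.

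The unknowns of Appendix~\ref{app} on $\Sigma_t$, including its extrinsic curvature, are smooth functions of $(r,m,z_2)$. For fixed $R_*$ their $C^1$ norms are therefore bounded by our estimate for $z_3$. The solution thus extends from each slice for a uniform time, in a domain of determinacy that covers the lateral boundaries. It follows that the solution exists on every region $\cD_*$. These solutions agree by uniqueness, and letting $R_*\to\infty$ proves part 1. All the estimates above now hold on $\cD$.

\emph{Convergence.} By Eq.~\eqref{L1}, $\psi$ has a limit $\psi_\infty(r)$, and $|\psi-\psi_\infty|\lesssim\delta\sqrt r\,(1+t)^{-1/2}$. Using Eq.~\eqref{radialbounds} beyond a radius $r_2$, we get
\begin{equation}
\sup_r|\psi-\psi_\infty|\lesssim\delta\sqrt{r_2}\,(1+t)^{-1/2}+\delta/r_2 .
\end{equation}
The choice $r_2=3(1+t)^{1/3}$ gives Eq.~\eqref{rate}. Likewise, the bound on $Tm$ shows that $m$ converges locally in $L^2(dr)$. By Eq.~\eqref{radialbounds}, it converges uniformly to a function $m_\infty(r)$.

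The time translates of $(m,N,z_{K-1})$ are uniformly Lipschitz on bounded intervals of $r$. Every sequence of translates therefore has a locally uniformly convergent subsequence. Its limit satisfies Eqs.~\eqref{weights}--\eqref{lapse}, with $\psi=\psi_\infty\in C^2$ and $m=m_\infty\in C^1$. On these time-independent functions $n=-\partial_r$ and $l=Z\partial_r$, so the limit is static and solves Eq.~\eqref{ode}. Moreover, $w=r\partial_r\psi_\infty-\psi_\infty$ and $\dot w=\hat kw+\frac14\alpha f'r^4\GB$ are $O(\delta)$. By Proposition~\ref{prop:static}, the limit is the Type 1 BH of mass $M_\infty=m_\infty(\infty)$, whatever the subsequence. This proves part 2.

\emph{Causal structure.} The functions $\psi$, $q_1$, $m$ and $N$ are uniformly Lipschitz in $x$, so they extend to $x=0$. The metric $x^2g$ extends continuously there, with the value $2N\,dt\,dx+4\omega\,dx^2+d\Omega^2$. Thus $x=0$ is null infinity. Its Bondi time is $u=\int_0^tN|_{x=0}\,dt'$, which ranges over $[0,\infty)$.

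Outgoing radial light rays obey $dx/dt=-NWZ/(2\omega)$, where $Z=1-x+O(\delta)$. A ray that enters $x<1-C\delta$ reaches $\mathcal I^+$, and a ray that enters $x>1+C\delta$ reaches $r=r_0$. Both outcomes are open conditions, and rays do not cross. The escaping rays are therefore bounded by a ray that stays in $|x-1|\le C\delta$ forever. This ray generates the event horizon. It converges to the zero of $Z_\infty=1-2m_\infty x$, because $Z\to Z_\infty$ uniformly and $Z_\infty$ is positive outside that zero and negative inside it. This proves part 3.
\end{proof}

\subsection{Scalar hair evolution}

Let $\mu(u)$ and $M(u)$ be the values of $\psi$ and $m$ on $\mathcal I^+$.

\begin{corollary}\label{cor:burst}
In the setting of Theorem~\ref{thm:main}, $\mu(u)\to\mu_\infty=\mu_{\rm BH}(M_\infty,\alpha)$ and $dM/du=-(d\mu/du)^2$. Suppose that $d=|\mu_\infty-\mu(0)|$ is nonzero. Then the energy radiated before $u_1=(2C\delta/d)^3$ satisfies
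\begin{equation}
M(0)-M(u_1)\ge\frac{d^5}{32\,C^3\delta^3}.
\end{equation}
\end{corollary}

\begin{proof}
We have $Tm=-\frac14(Z^2\hat a-x^2\hat b)$. At $x=0$ this equals $-q_1^2/4=-\chi^2$, which is the mass loss formula. After enlarging $C$, Eq.~\eqref{rate} gives $|\mu(u)-\mu_\infty|\le C\delta u^{-1/3}$. Hence $|\mu(u_1)-\mu(0)|\ge d/2$. The Cauchy-Schwarz inequality then gives $\int_0^{u_1}(d\mu/du)^2du\ge d^2/(4u_1)$.
\end{proof}

Consider now a spherical GR collapse to a BH of mass $1/2$, with $\phi=0$ and vacuum outside the star. Let $u_s$ and $v_s$ be Schwarzschild retarded and advanced time, and fix a value $u_0$. Start a slice at a vacuum point with $r=r_0$ and large $v_s$. Along it $dv_s/dr=2/W$, and outside the horizon $du_s/dr=-2\omega x^2/(ZW)$. The slice therefore ends at a finite $u_s$, which is large for $\omega=1$ and tends to $-\infty$ as $\omega\to\infty$. We choose $\omega$ so that it ends at $u_s=u_0-1$, and we call this slice $\Sigma^{\rm GR}$.

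\begin{corollary}\label{cor:collapse}
Consider a family of spherical sGB solutions with minimally coupled matter that reduces to this collapse at $\alpha=0$. Assume the following.
\begin{enumerate}
\item Near the part $u_s<u_0$ of $\Sigma^{\rm GR}$, each member is a static solution from Proposition~\ref{prop:static}(2), with mass $1/2+O(\alpha)$ and charge $\mu(0)=O(\alpha)$.
\item Near the remaining compact part, each member is free of matter and differs from the GR solution by $O(\alpha)$ in every $C^j$ norm.
\end{enumerate}
Then, for small $\alpha$, the exterior has a global future that obeys all the conclusions of Theorem~\ref{thm:main}, with $\delta=O(\alpha)$. If $\mu(0)=0$ and $f'(0)\ne0$, an energy of at least $c\,\alpha^2$ is radiated within a Bondi time $1/c$, where $c>0$ does not depend on $\alpha$.
\end{corollary}

\begin{proof}
Let $\Sigma_0$ be the integral curve of $(l-\omega x^2n)/W$ that starts at a point with $r=r_0$ within $O(\alpha)$ of the starting point of $\Sigma^{\rm GR}$. It stays close to $\Sigma^{\rm GR}$ until it enters the static zone, where it remains because it is spacelike. On the compact part, $2m-1$ and $z_K$ are $O(\alpha)$ by assumption. In the static zone, $\psi=\phi/x$ and $2m-1$ are $O(\alpha)$ with all their $x$ derivatives. There $p_1=-Z\partial_x\psi$, $L=-xZ\partial_x$ and $n=x^2\partial_x$, so $z_K=O(\alpha)$ as well. Theorem~\ref{thm:main} therefore applies. The last claim follows from Corollary~\ref{cor:burst}, since $d\gtrsim|\alpha|\gtrsim\delta$ by Eq.~\eqref{charge}.
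\end{proof}

\section{Growth of Scalar Hair in Oppenheimer-Snyder Collapse}\label{sec:OS}

We now verify the hypotheses of Corollary~\ref{cor:collapse} for a ball of dust. In GR, take a ball of mass $M=1/2$ and radius $R_s$ that is released from rest. Its initial density is smooth and nonincreasing. It is constant on the core $r\le R_c$ and positive exactly for $r<R_s$.

\begin{theorem}\label{thm:OS}
Let $8M/3<R_s<4M$, and let $R_c$ be sufficiently close to $R_s$. For every sufficiently small $\alpha$, there is a smooth solution of sGB gravity with dust that has the following properties.
\begin{enumerate}
\item Its initial data on $\mathbb R^3$ are time symmetric and within $O(\alpha)$ of the GR data. They have $\varrho\ge0$, mass $M$ and zero scalar charge.
\item Future null infinity is complete, and the event horizon forms at the center strictly after the initial time.
\item The exterior converges to the Type 1 BH, with final charge $\alpha f'(0)/(2M)+O(\alpha^2)$.
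\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The GR solution.} Label each dust shell by its initial radius $y$. Let $m_0(y)$ be the enclosed mass, and put $\Omega_0^2=2m_0/y^3$, which is nonincreasing. The metric is of Tolman-Bondi form,
\begin{equation}
\gamma=-d\tau^2+\frac{(\partial_yr)^2}{1-2m_0/y}\,dy^2,\qquad r=y\cos^2\frac\eta2,\qquad 2\Omega_0\tau=\eta+\sin\eta .
\end{equation}
At fixed $\tau$ we have $\partial_y\eta\le0$, so $\partial_yr\ge r/y$. Shells therefore do not cross while $r>0$.

Consider first the sharp OS limit $R_c=R_s$. Put $\sin\vartheta=\Omega_0y$ inside the star, so that radial light rays obey $d\eta=\pm d\vartheta$. The surface is at $\sin^2\vartheta_s=2M/R_s$, and our assumption says that $\pi/4<\vartheta_s<\pi/3$. The surface reaches $r=2M$ at $\eta=\pi-2\vartheta_s$, so the event horizon leaves the center at $\eta=\pi-3\vartheta_s$. Now
\begin{equation}
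0<\pi-3\vartheta_s<\vartheta_s .
\end{equation}
The horizon is thus born after the initial time, and strictly inside the domain of dependence $\eta+\vartheta<\vartheta_s$ of the core. The derivative $d\Omega_0/dy$ stays bounded as $R_c\to R_s$. Until shortly after horizon crossing, the surface layer therefore has proper thickness $O(R_s-R_c)$. Both strict inequalities then persist for $R_c$ close to $R_s$.

\emph{The data.} For time-symmetric data the momentum constraint is trivial. With primes denoting $\partial_r$ and with $D$ as in Eq.~\eqref{static0}, the $\tau\tau$ component of Eq.~\eqref{E1} is
\begin{equation}\label{ham}
8\pi r^2\varrho=1-Z-DZ'-2BZF''-r^2Z\phi'^2 .
\end{equation}
On $r\ge R_c$, let $\phi$ be the static field of Proposition~\ref{prop:static}(2) with mass $M$ and $\mu=0$. Insert the GR density in Eq.~\eqref{ham} and solve for $Z$, starting from its static value at $R_s$. The result is the static solution for $r\ge R_s$, and it is within $O(\alpha)$ of the GR data on $r\ge R_c$.

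On a compact subinterval of $(R_c,R_s)$, use a cutoff to join $(\phi,Z)$ to their GR values. Keep the GR values further in, and define $\varrho$ by Eq.~\eqref{ham}. The GR density is strictly positive on the subinterval, so $\varrho\ge0$ for small $\alpha$. In the core the data are exactly the homogeneous GR data, with $\phi=0$.

\emph{The evolution.} The core data have a homogeneous and isotropic development. For such a solution, the spatial Einstein equation and the scalar equation are linear in the second time derivatives of the scale factor and of $\phi$. They can be solved for these derivatives at $\alpha=0$, and hence for small $\alpha$. The Bianchi identity propagates the constraint. This ODE solution is within $O(\alpha)$ of the GR core on any compact time interval before the singularity.

Let $u_s=u_0$ be the outgoing ray from $(\tau,y)=(0,R_s+1)$. In the GR spacetime, draw a spacelike curve $\Gamma$ just inside the event horizon. It runs from the center to the starting point of a slice $\Sigma^{\rm GR}$ that lies in $\tau>0$. We take $\Gamma$ so close to the horizon that it avoids the singularity, begins strictly inside the domain of dependence of the core, and ends at some $r_0\in[9/10,1)$.

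Draw a second spacelike curve $\Sigma'$ from a point of $\Gamma$ near the center, with $r>0$. It descends to $\tau=0$ within the domain of dependence of the core, and then follows $\tau=0$ outward. Close off the region between $\Sigma'$ and $\Gamma\cup\Sigma^{\rm GR}$ by a spacelike curve in $u_s<u_0$. The result is a compact lens-shaped region on which $r>0$ and the Gaussian coordinates $(\tau,y)$ are regular.

For small $\alpha$, prescribe data on $\Sigma'$ from the homogeneous solution and from the initial data above. By Lemma~\ref{lem:local} and the stability statement after it, a solution exists on the whole lens and is within $O(\alpha)$ of the GR solution. The constraints vanish on $\Sigma'$ and propagate along the lines $y={\rm const}$, as in Appendix~\ref{app}. By uniqueness, this solution joins smoothly to the homogeneous one across $\Sigma'$, and it agrees with the static one in $u_s<u_0$. We use the homogeneous solution to fill in the center and the static solution to reach infinity. There is no dust for $y>R_s$.

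Both hypotheses of Corollary~\ref{cor:collapse} now hold, with $\mu(0)=0$. This gives completeness of $\mathcal I^+$ and convergence, and Eq.~\eqref{charge} gives the final charge. The event horizon meets $\Sigma_0$ at $r=1+O(\alpha)$. Followed to the past, it stays within $O(\alpha)$ of the GR horizon, so it reaches the center at $\tau>0$.
\end{proof}

\section{Conclusions and Future Directions}\label{sec:end}

We have proved that the static hairy BHs of sGB gravity are nonlinearly asymptotically stable, as a family, in spherical symmetry and at small coupling. For sGB theory, this extends the first-order result of Ref.~\cite{I} to the exact equations and to every smooth coupling function. It also establishes, for sufficiently small coupling and data, the stability observed numerically in Ref.~\cite{RP}. When the charge grows from zero, an energy of at least a constant times $\alpha^2/M^3$ is radiated. For smoothed OS stars we followed the whole process, from regular data to the hairy end state.

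Several problems remain. The threshold $\delta_0$ is not explicit, and the exponent in Eq.~\eqref{rate} is not expected to be sharp. For general matter, the finite-time hypothesis of Corollary~\ref{cor:collapse} still has to be verified. The restriction $R_s<4M$ in Theorem~\ref{thm:OS} serves only to keep the center homogeneous, and a well-posedness theorem that includes the center should remove it. Our proof uses the fact that the sGB equations are of second order, so it does not cover the general curvature invariants allowed in Ref.~\cite{I}. Finally, we have made no statement about nonspherical perturbations, or about the deep interior, where simulations find a loss of hyperbolicity~\cite{RP}.

\appendix
\section{Proof of Local Existence in Spherical Symmetry}\label{app}

Here we prove Lemma~\ref{lem:local}. Write $\gamma=-d\tau^2+\beta^2dy^2$, with the dust moving along $\partial_\tau$, and take components in the frame $(\partial_\tau,\beta^{-1}\partial_y)$. Introduce independent covectors $\rho_a,\pi_a$ and a symmetric tensor $\Pi_{ab}$, which stand for $r_a$, $\phi_a$ and $\phi_{ab}$. Set
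\begin{equation}
Z=\rho^a\rho_a,\qquad F_a=\alpha f'\pi_a,\qquad F_{ab}=\alpha f'\Pi_{ab}+\alpha f''\pi_a\pi_b .
\end{equation}
Let $\rho_{ab}$ and $\hat R$ be the algebraic solutions of Eqs.~\eqref{E1} and~\eqref{E2} for $r_{ab}$ and $R_\gamma$. Since $\cG^{00}\ne0$, the reduced scalar equation gives $\Pi_{00}$ as a smooth function of the other variables. Define
\begin{equation}\label{errors}
c^1_a=\nabla_ar-\rho_a,\qquad c^2_a=\nabla_a\phi-\pi_a,\qquad c^3_{ab}=\nabla_a\rho_b-\rho_{ab},\qquad c^4_{ab}=\nabla_a\pi_b-\Pi_{ab}.
\end{equation}
The constraints say that the $a=1$ components vanish initially. As evolution equations we impose the vanishing of the $a=0$ components, together with
\begin{equation}\label{evol}
2\,\partial_\tau^2\beta=\hat R\beta,\qquad \partial_\tau(\beta\sigma)=0,\qquad \nabla^a\tilde\Pi_{ab}=-\tfrac12\hat R\,\pi_b .
\end{equation}
The first of these says that $R_\gamma=\hat R$, and the last is the Ricci identity. Every solution of the field equations therefore solves this system.

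All the unknowns except $\Pi_{01}$ and $\Pi_{11}$ obey equations with no $y$ derivatives. Up to terms with no derivatives of the unknowns (which include $\partial_\tau\beta$), the last equation in~\eqref{evol} is
\begin{equation}
\partial_\tau\Pi_{11}=\beta^{-1}\partial_y\Pi_{01},\qquad \partial_\tau\Pi_{01}=\beta^{-1}\partial_y\Pi_{00}.
\end{equation}
Here $\partial\Pi_{00}/\partial\Pi_{11}=-\cG^{11}/\cG^{00}>0$ and $\partial\Pi_{00}/\partial\Pi_{01}=-2\cG^{01}/\cG^{00}$. This $2\times2$ block has real, nonzero eigenvalues of opposite sign, which give the null directions of $\cG^{ab}$. The full principal matrix is block triangular, and its other diagonal block is zero. It is therefore smoothly diagonalizable.

It remains to propagate the constraints. Write $\simeq$ for equality up to terms that are linear and homogeneous in the undifferentiated $c^i$. Equation~\eqref{evol} and the chain rule give $\nabla^a\tilde F_{ab}\simeq-\frac12\hat RF_b$. We also have
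\begin{equation}
\nabla_aA\simeq\rho_a-4F_{ab}\rho^b-4\rho_{ab}F^b,\qquad \nabla_aB\simeq-4\rho_{ab}\rho^b .
\end{equation}
For $2\times2$ matrices, $\tilde XY+\tilde YX={\rm tr}(\tilde XY)\,\mathbb I$. Let $\mathsf E_{ab}$, $\mathsf E_r$ and $\mathsf E_\phi$ be the left-hand sides of Eqs.~\eqref{E1}--\eqref{E3}, written in the new variables. The relations above give the Bianchi identity
\begin{equation}\label{bianchi}
\nabla^a\mathsf E_{ab}\simeq A\big(\nabla^a\tilde\rho_{ab}+\tfrac12\hat R\rho_b\big)+B\big(\nabla^a\tilde F_{ab}+\tfrac12\hat RF_b\big)-\tfrac12\mathsf E_r\,\rho_b-\tfrac14\mathsf E_\phi\,\pi_b .
\end{equation}
All three $\mathsf E$'s vanish by construction, so $\nabla^a\tilde\rho_{ab}\simeq-\frac12\hat R\rho_b$.

Now take the curl of each expression in Eq.~\eqref{errors} on the index $a$. For $c^1$ and $c^2$ the curl is $\simeq0$, because $\rho_{ab}$ and $\Pi_{ab}$ are symmetric. For $c^3$ and $c^4$ it is $\simeq0$ by the Ricci identity, $R_\gamma=\hat R$, and the formulas for the divergences of $\tilde\rho_{ab}$ and $\tilde\Pi_{ab}$. Since the $a=0$ components vanish, these are linear homogeneous ODEs in $\tau$ for the $a=1$ components. Those components vanish initially, and hence for all $\tau$. This proves Lemma~\ref{lem:local}.

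Equation~\eqref{bianchi} has one further consequence. Suppose that a metric and a scalar field satisfy Eq.~\eqref{E1} and the reduced scalar equation. Then $(\hat R-R_\gamma)(Ar_b+BF_b)=0$. Equation~\eqref{E2} therefore holds wherever $A-BF_n\ne0$, as we used in Proposition~\ref{prop:static}.

\begin{thebibliography}{99}
\bibitem{Kanti} P. Kanti, N. E. Mavromatos, J. Rizos, K. Tamvakis and E. Winstanley, Phys. Rev. D \textbf{54}, 5049 (1996).
\bibitem{SZ} T. P. Sotiriou and S.-Y. Zhou, \emph{Black hole hair in generalized scalar-tensor gravity: An explicit example}, arXiv:1408.1698.
\bibitem{YSY} K. Yagi, L. C. Stein and N. Yunes, Phys. Rev. D \textbf{93}, 024010 (2016).
\bibitem{I} A. Hegade K. R., E. R. Most, J. Noronha, H. Witek and N. Yunes, \emph{How do spherical black holes grow monopole hair?}, arXiv:2201.05178.
\bibitem{Benkel} R. Benkel, T. P. Sotiriou and H. Witek, \emph{Black hole hair formation in shift-symmetric generalised scalar-tensor gravity}, arXiv:1610.09168.
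\bibitem{II} A. Hegade K. R., E. R. Most, J. Noronha, H. Witek and N. Yunes, \emph{How do axisymmetric black holes grow monopole and dipole hair?}, arXiv:2212.02039.
\bibitem{Capuano} L. Capuano, L. Arest\'e Sal\'o, D. D. Doneva, S. S. Yazadjiev and E. Barausse, \emph{Dynamical hair growth in black hole binaries in Einstein-scalar-Gauss-Bonnet gravity}, arXiv:2602.02650.
\bibitem{Ghadiri} N. Ghadiri, C. Richards and H. Witek, \emph{Dynamic growth and formation of massive scalar hair in scalar Gauss-Bonnet gravity}, arXiv:2612.02885.
\bibitem{KR} \'A. D. Kov\'acs and H. S. Reall, Phys. Rev. Lett. \textbf{124}, 221101 (2020).
\bibitem{MTT} M. Minamitsuji, K. Takahashi and S. Tsujikawa, \emph{Linear stability of black holes with static scalar hair in full Horndeski theories: generic instabilities and surviving models}, arXiv:2204.13837.
\bibitem{Okounkova} M. Okounkova, Phys. Rev. D \textbf{100}, 124054 (2019).
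\bibitem{RP} J. L. Ripley and F. Pretorius, \emph{Scalarized black hole dynamics in Einstein dilaton Gauss-Bonnet gravity}, arXiv:1911.11027.
\bibitem{Kuan} H.-J. Kuan, D. D. Doneva and S. S. Yazadjiev, \emph{Dynamical formation of scalarized black holes and neutron stars through stellar core collapse}, arXiv:2103.11999.
\bibitem{EP} W. E. East and F. Pretorius, \emph{Binary neutron star mergers in Einstein-scalar-Gauss-Bonnet gravity}, arXiv:2208.09488.
\bibitem{HRY} A. Hegade K. R., J. L. Ripley and N. Yunes, Phys. Rev. D \textbf{107}, 044044 (2023).
\bibitem{DR05} M. Dafermos and I. Rodnianski, Invent. Math. \textbf{162}, 381 (2005).
\bibitem{LT} H. Lindblad and M. Tohaneanu, \emph{Global existence for quasilinear wave equations close to Schwarzschild}, arXiv:1610.00674.
\bibitem{DHRT} M. Dafermos, G. Holzegel, I. Rodnianski and M. Taylor, \emph{Quasilinear wave equations on asymptotically flat spacetimes with applications to Kerr black holes}, arXiv:2212.14093.
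\bibitem{MZ} C. Mascia and K. Zumbrun, SIAM J. Math. Anal. \textbf{37}, 889 (2005).
\bibitem{Kodama} H. Kodama, Prog. Theor. Phys. \textbf{63}, 1217 (1980).
\bibitem{DR09} M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. \textbf{62}, 859 (2009).
\bibitem{DRrp} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.
\bibitem{AAG} Y. Angelopoulos, S. Aretakis and D. Gajic, Ann. PDE \textbf{4}, 15 (2018).
\bibitem{OS} J. R. Oppenheimer and H. Snyder, Phys. Rev. \textbf{56}, 455 (1939).
\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol.~II (Interscience, 1962), Chap.~V.
\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Chap.~2.
\bibitem{Fenichel} N. Fenichel, J. Differ. Equations \textbf{31}, 53 (1979).
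\end{thebibliography}
\end{document}
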